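\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\adiag}{\check{\Delta}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Commutators and weak amenability]
{Commutators and weak amenability of Fourier algebras on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrest, Samei and Spronk proved that the following conditions on a compact
group $G$ are equivalent: $\A(G)$ is weakly amenable; $\A(G)$ is
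hyper-Tauberian; the anti-diagonal is a set of spectral synthesis for
$\A(G\times G)$; the identity component $G_e$ is abelian. We give a short
proof of all the implications. Earlier proofs use structure theory to find
$\mathrm{SU}(2)$ or $\mathrm{SO}(3)$ inside $G$, and then compute with the
representations of these groups. We use instead one matrix inequality, which
holds because commutators have trace zero.
\end{abstract}

\maketitle

\section{Background and Notation}

\subsection{Context}
The first Fourier algebra known not to be weakly amenable was
$\A(\mathrm{SO}(3))$, on which B.~E. Johnson \cite{johnson} constructed a
non-zero bounded derivation by differentiating along a circle subgroup.
R.~J. Plymen \cite{plymen} extended this to all non-abelian compact connected
Lie groups. In the other direction, if the identity component $G_e$ of a
locally compact group $G$ is abelian, then $\A(G)$ is weakly amenable by work
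of B.~E. Forrest and V.~Runde \cite{forrestr}, and hyper-Tauberian by work of
E.~Samei \cite{samei}. Forrest, Samei and N.~Spronk
\cite[Theorems 2.1 and 2.4]{fss} proved the converses for compact $G$, and
related these properties to synthesis of the anti-diagonal.

Later, Y.~Choi and M.~Ghandehari \cite[Section 3]{choig} reduced Johnson's
construction to Schur orthogonality and a calculation in the representations
of $\mathrm{SU}(2)$. The characterisation of weak amenability was extended to
Lie groups by H.~H. Lee, J.~Ludwig, Samei and Spronk \cite{llss}, and to all
locally compact groups by V.~Losert \cite{losert}.

For a general compact group with $G_e$ non-abelian, the proofs known to us,
including that of \cite{losert}, have four ingredients. These are the
structure theory of compact connected groups, the existence of a subgroup
$\mathrm{SU}(2)$ or $\mathrm{SO}(3)$ in a compact simple Lie group, the list
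of irreducible representations of $\mathrm{SU}(2)$, and the restriction
theorem for Fourier algebras. The remaining implications in \cite{fss} rest
on the general theory of \cite{samei}, and on transferring synthesis between
$\A(G\times G)$, a projective tensor product and Johnson's algebra
$\A_\gamma(G)$.

The proof below needs none of this. Its main step is Lemma \ref{lem:gap}: in
a $d$-dimensional unitary representation of a Lie algebra, a fixed commutator
has norm $O(d)$. The constant does not depend on the representation, so
Tychonoff's theorem carries the bound from Lie quotients to $G$ itself. We
can then write down Johnson's derivation directly on $\A(G)$. The converse
reduces to an identity for three Fourier series on the circle.

Several of the ideas are borrowed. The derivation, and the fact that a bound
of order $d$ makes it continuous, are Johnson's; we follow the presentation
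in \cite{choig}, and regard the derivation as a functional on
$\A(G\times G)$ as in \cite{llss}. For compact semisimple Lie groups, bounds
of this order are known from the theory of weights; compare \cite{plymen} and
\cite[Section 3]{losert}. What we add is the direct proof of the bound and
its use in place of structure theory. Lemma \ref{lem:power} is a variant of a
theorem of J.~Alaminos, M.~Bre\v{s}ar, J.~Extremera and A.~R. Villena
\cite{abev} on zero products and doubly power-bounded elements. Passing to
Lie quotients when $G_e$ is abelian goes back to \cite{forrestr}.

Section \ref{ssec:wa} treats weak amenability and the hyper-Tauberian
property, and Section \ref{ssec:synth} the anti-diagonal. They use only the
textbook facts listed in Section \ref{ssec:fourier}. Section
\ref{sec:noncompact} recovers a consequence for locally compact groups.

\subsection{Compact groups and their Fourier algebras}\label{ssec:fourier}
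Until Section \ref{sec:noncompact}, $G$ is a compact group with normalised
Haar measure. We let $\widehat{G}$ consist of one irreducible representation
$\pi:G\to\U(d_\pi)$ from each equivalence class. By the Peter--Weyl theorem
we may view $G$ as a closed subgroup of
$\prod_{\pi\in\widehat{G}}\U(d_\pi)$, and the \emph{trigonometric
polynomials}, the linear combinations of matrix coefficients, are dense in
$\mathcal{C}(G)$.

We write $\fu(n)$ for the skew-Hermitian $n\times n$ matrices. A closed
subgroup $K$ of $\U(n)$ is a Lie group, with Lie algebra
$\{X\in\fu(n):\exp(\mathbb{R}X)\subset K\}$. Its identity component $K_e$ is
open, and is abelian exactly when the Lie algebra is. A continuous surjective
homomorphism of compact groups maps identity component onto identity
component and, for Lie groups, Lie algebra onto Lie algebra.

The Fourier algebra $\A(G)$ consists of the functions
\[
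u(s)=\sum_{\pi\in\widehat{G}}\Tr(A_\pi\pi(s))
\quad\text{with}\quad
\norm{u}=\sum_{\pi\in\widehat{G}}\norm{A_\pi}_1<\infty,
\]
where $\norm{\cdot}_1$ is the trace norm; see \cite{eymard} and
\cite[\S 34]{hewittr}. It is a unital Banach algebra under pointwise
operations, and the trigonometric polynomials are dense in it. Translations,
complex conjugation and $u\mapsto\check{u}$, where $\check{u}(s)=u(s^{-1})$,
are isometries, and translation is norm continuous in the group variable. A
continuous positive definite function $u$ lies in $\A(G)$ and has norm
$u(e)$. The algebra is \emph{regular}: given two disjoint closed sets, some
element equals $1$ on the first and $0$ on the second. The irreducible
representations of $G\times G$ are the maps
$(s,t)\mapsto\pi(s)\otimes\sigma(t)$ with $\pi,\sigma\in\widehat{G}$. Hence
the functions $u\otimes v$ span a dense subspace of $\A(G\times G)$, and
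$\norm{u\otimes v}=\norm{u}\norm{v}$.

\subsection{Weak amenability, local maps and synthesis}
The dual $\A(G)^*$ is a symmetric bimodule, with
$\langle u\cdot\varphi,v\rangle=\langle\varphi,uv\rangle$. Inner derivations
into it vanish. So $\A(G)$ is \emph{weakly amenable} when $0$ is the only
bounded linear map $D:\A(G)\to\A(G)^*$ satisfying
$D(uv)=u\cdot Dv+v\cdot Du$.

A linear map $T:\A(G)\to\A(G)^*$ is \emph{local} if
\[
\langle Tu,v\rangle=0\quad\text{whenever}\quad\supp u\cap\supp v=\varnothing.
\]
By regularity and a partition of unity, this is the same as the condition
$\supp Tu\subset\supp u$ of \cite{samei}. The algebra is
\emph{hyper-Tauberian} if each bounded local map $T$ is a module map, that
is, $Tu=u\cdot T1$ for all $u$.

Let $\adiag=\{(s,s^{-1}):s\in G\}$ be the anti-diagonal. Let $\I(\adiag)$ be
the ideal of functions in $\A(G\times G)$ which vanish on $\adiag$, and
$\I^0(\adiag)$ the ideal of those whose support misses $\adiag$. We call
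$\adiag$ \emph{spectral}, or a set of spectral synthesis, if $\I^0(\adiag)$
is dense in $\I(\adiag)$. We call it \emph{essential} if the products of
pairs of elements of $\I(\adiag)$ span a dense subspace of $\I(\adiag)$.

\section{Compact groups}

\subsection{Differentiation along a commutator}\label{ssec:comm}

\begin{lemma}\label{lem:gap}
Let $\fk$ be a finite-dimensional real Lie algebra, let $Z=[X,Y]$ with
$X,Y\in\fk$, and let $r$ be the spectral radius of $\ad Z$ on $\fk$. Then
every Lie algebra homomorphism $\theta:\fk\to\fu(d)$ satisfies
$\norm{\theta(Z)}\leq rd$ in operator norm.
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which
$\theta(Z)=i\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with
$\lambda_1\leq\dots\leq\lambda_d$. Let $p$ be the characteristic polynomial
of $\ad Z$. Applying $\theta$ to the identity $p(\ad Z)X=0$ gives
\[
p\bigl(i(\lambda_j-\lambda_k)\bigr)\,\theta(X)_{jk}=0.
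\]
So $\theta(X)_{jk}=0$ whenever $|\lambda_j-\lambda_k|>r$.

Cut the list $\lambda_1,\dots,\lambda_d$ into blocks at every gap longer than
$r$. Then $\theta(X)$ is block diagonal. Hence each diagonal block of
$\theta(Z)=[\theta(X),\theta(Y)]$ is itself a commutator, and has trace zero.
The $\lambda_j$ in one block therefore sum to zero, and they differ from one
another by at most $rd$. Thus $|\lambda_j|\leq rd$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:gamma}
If $G_e$ is not abelian, there are a constant $r$ and matrices
$Z_\pi\in\fu(d_\pi)$, $\pi\in\widehat{G}$, not all zero, such that
$\norm{Z_\pi}\leq rd_\pi$ for all $\pi$, and
$\gamma(x)=(\exp xZ_\pi)_{\pi\in\widehat{G}}$ belongs to $G$ for all real
$x$.
\end{lemma}

\begin{proof}
Choose $\rho\in\widehat{G}$ with $\rho(G_e)$ non-abelian. The Lie algebra
$\fk$ of $\rho(G)$ then contains a commutator $Z\neq0$. Take $r$ from Lemma
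\ref{lem:gap}.

For a finite set $F\subset\widehat{G}$ containing $\rho$, let $\fg_F$ be the
Lie algebra of the image of $G$ in $\prod_{\pi\in F}\U(d_\pi)$. The
coordinate projection $\fg_F\to\fk$ is onto. The orthogonal complement of its
kernel, for the ad-invariant inner product $-\Tr(AB)$, is an ideal which
projects isomorphically onto $\fk$. The inverse isomorphism is a homomorphism
$(\theta_\pi)_{\pi\in F}:\fk\to\fg_F$ with $\theta_\rho=\mathrm{id}$. By
Lemma \ref{lem:gap}, $\norm{\theta_\pi(Z)}\leq rd_\pi$ for $\pi\in F$. Taking
the other coordinates to be $0$, we see that the set
\[
C_F=\Bigl\{(Z_\pi)\in\prod_{\pi\in\widehat{G}}\fu(d_\pi):
Z_\rho=Z,\ (Z_\pi)_{\pi\in F}\in\fg_F,\ \norm{Z_\pi}\leq rd_\pi
\text{ for all }\pi\Bigr\}
\]
is non-empty. These sets are compact and decrease as $F$ grows, so they have
a common point $(Z_\pi)$. For this point, $\gamma(x)$ agrees on each finite
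set of coordinates with some element of $G$. As $G$ is closed,
$\gamma(x)\in G$.
\end{proof}

The next lemma is Johnson's estimate.

\begin{lemma}\label{lem:S}
Suppose $G_e$ is not abelian, and let $\gamma$ be as above. For each
$w\in\A(G\times G)$ the function
\[
\Phi_w(x)=\int_G w(\gamma(x)s,s^{-1})\,ds
\]
is differentiable. Moreover $S(w)=\Phi_w'(0)$ defines a bounded functional on
$\A(G\times G)$ which does not annihilate $\I(\adiag)$.
\end{lemma}

\begin{proof}
Write $w(s,t)=\sum_{\pi,\sigma}\Tr\bigl(A_{\pi,\sigma}
(\pi(s)\otimes\sigma(t))\bigr)$, so that
$\norm{w}=\sum\norm{A_{\pi,\sigma}}_1$. By Schur orthogonality,
$\int_G\pi(s)\otimes\sigma(s^{-1})\,ds$ is $0$ for $\sigma\neq\pi$, and is
$d_\pi^{-1}\Sigma_\pi$ for $\sigma=\pi$, where $\Sigma_\pi$ is the unitary
$\xi\otimes\eta\mapsto\eta\otimes\xi$. Hence
\[
\Phi_w(x)=\sum_{\pi\in\widehat{G}}\frac{1}{d_\pi}
\Tr\bigl(A_{\pi,\pi}(\exp(xZ_\pi)\otimes I)\Sigma_\pi\bigr).
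\]
The derivative of the term indexed by $\pi$ is bounded by
$d_\pi^{-1}\norm{Z_\pi}\norm{A_{\pi,\pi}}_1\leq r\norm{A_{\pi,\pi}}_1$. So we
may differentiate term by term, and $|S(w)|\leq r\norm{w}$.

Take $\rho$ with $Z_\rho\neq0$. The trigonometric polynomial
$w(s,t)=\Tr\bigl(Z_\rho^*(\rho(st)-I)\bigr)$ vanishes on $\adiag$, and
$S(w)=\Tr(Z_\rho^*Z_\rho)>0$.
\end{proof}

\subsection{Weak amenability and the hyper-Tauberian property}\label{ssec:wa}
One more lemma is needed, for the case where $G_e$ is abelian.

\begin{lemma}\label{lem:power}
Let $\chi\in\A(G)$ satisfy $|\chi|=1$ and
$\sup_{n\in\mathbb{Z}}\norm{\chi^n}<\infty$. Then $T\chi=\chi\cdot T1$ for
every bounded local map $T$.
\end{lemma}

\begin{proof}
Fix $v\in\A(G)$ and put $a_n=\langle T(\chi^n),\chi^{1-n}v\rangle$. We must
show that $a_1=a_0$. The sequence $(a_n)$ is bounded, so
\[
\beta(f,g)=\sum_{n\in\mathbb{Z}}a_n\hat{f}(n)\hat{g}(-n)
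\]
is a bounded bilinear form on $\mathrm{L}^2(\mathbb{T})$, where $\mathbb{T}$
is the unit circle with normalised measure. For smooth $f$ and
$\zeta\in\mathbb{T}$, the series $f(\zeta\chi)=\sum_n\hat{f}(n)\zeta^n\chi^n$
converges absolutely in $\A(G)$. So for smooth $f$ and $g$,
\[
\beta(f,g)=\int_{\mathbb{T}}
\bigl\langle T(f(\zeta\chi)),\,g(\zeta\chi)\chi v\bigr\rangle\,d\zeta .
\]
As $T$ is local, this is zero when $f$ and $g$ have disjoint supports. By
approximation in $\mathrm{L}^2$, we get $\beta(f,g)=0$ for all
$f,g\in\mathrm{L}^2(\mathbb{T})$ carried by complementary semicircles.

Let $q$ be the indicator function of a semicircle and $z$ the coordinate
function on $\mathbb{T}$. Then
\[
a_1\hat{q}(1)=\beta(q,\bar{z})=\beta(q,q\bar{z})=\beta(1,q\bar{z})
=a_0\hat{q}(1),
\]
and $\hat{q}(1)\neq0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.1]{fss}}]\label{theo:main}
For a compact group $G$, these conditions are equivalent:

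{\bf (i)} $\A(G)$ is weakly amenable;

{\bf (ii)} $\A(G)$ is hyper-Tauberian;

{\bf (iii)} $G_e$ is abelian.
\end{theorem}

\begin{proof}
(i) implies (iii). Suppose $G_e$ is not abelian. With $S$ as in Lemma
\ref{lem:S}, define a bounded map $D:\A(G)\to\A(G)^*$ by
$\langle Du,v\rangle=S(u\otimes\check{v})$. It is non-zero because $S$ is. If
$u$ is a trigonometric polynomial, then
\begin{equation}\label{eq:D}
\langle Du,v\rangle=\int_G\partial u(s)\,v(s)\,ds,
\quad\text{where}\quad
\partial u(s)=\frac{d}{dx}\Big|_{x=0}u(\gamma(x)s).
\end{equation}
By the product rule $D$ is a derivation on the trigonometric polynomials, and
by density on $\A(G)$. So (i) fails.

(iii) implies (ii). Let $T$ be bounded and local. It is enough to prove that
$Tu=u\cdot T1$ when $u$ is a coefficient of some $\pi\in\widehat{G}$. The
subgroup $H=\pi^{-1}(\pi(G)_e)$ is open, so has finite index. The group
$\pi(H)=\pi(G)_e=\pi(G_e)$ is abelian, so $\pi|_H$ is a direct sum of
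characters. Since $\pi(gh)=\pi(g)\pi(h)$, it follows that $u$ is a linear
combination of functions
\[
\psi_g(s)=\begin{cases}\psi(g^{-1}s)&\text{if }s\in gH,\\
0&\text{otherwise,}\end{cases}
\]
where $g\in G$ and $\psi:H\to\mathbb{T}$ is a character. Each $\psi_g$ is a
translate of the positive definite function $\psi_e$, so has norm $1$. The
two functions $\chi_\pm=\psi_g\pm(1-1_{gH})$ have modulus one, and
\[
\norm{\chi_\pm^n}=\norm{(\psi^n)_g+(\pm1)^n(1-1_{gH})}\leq3
\quad\text{for all }n\in\mathbb{Z}.
\]
Lemma \ref{lem:power} applies to both, and $\psi_g$ is their average. Hence
$Tu=u\cdot T1$.

(ii) implies (i). Let $D:\A(G)\to\A(G)^*$ be a bounded derivation. If $u$ and
$v$ have disjoint supports, regularity provides $w$ with $uw=u$ and $wv=0$.
Then
\[
\langle Du,v\rangle=\langle D(uw),v\rangle
=\langle Du,wv\rangle+\langle Dw,uv\rangle=0.
\]
So $D$ is local, and $Du=u\cdot D1=0$ for all $u$.
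\end{proof}

\subsection{Synthesis of the anti-diagonal}\label{ssec:synth}
We use the action $(g\diamond w)(s,t)=w(sg,g^{-1}t)$ of $G$ on
$\A(G\times G)$ from \cite{fss}, and the classical device of smoothing a
functional along an action which is transitive on the set in question.

\begin{theorem}[{\cite[Theorem 2.4]{fss}}]\label{theo:antidiag}
For a compact group $G$, the conditions of Theorem \ref{theo:main} are also
equivalent to each of these:

{\bf (iv)} $\adiag$ is spectral for $\A(G\times G)$;

{\bf (v)} $\adiag$ is essential for $\A(G\times G)$.
\end{theorem}

\begin{proof}
(ii) implies (iv). Let $R\in\A(G\times G)^*$ annihilate $\I^0(\adiag)$. By
the Hahn--Banach theorem, it suffices to show that $R$ annihilates
$\I(\adiag)$. If $u$ and $v$ have disjoint supports, then
$u\otimes\check{v}\in\I^0(\adiag)$. So
$\langle Tu,v\rangle=R(u\otimes\check{v})$ defines a bounded local map, and
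(ii) gives $R(u\otimes\check{v})=\varphi(uv)$, where $\varphi=T1$.

Let $f$ be a trigonometric polynomial and put $f^g(s)=f(s^{-1}g)$. For
$w=u\otimes\check{v}$ we have
$R(g\diamond w)=\varphi\bigl((uv)(\,\cdot\,g)\bigr)$. Also, as
$\A(G)$-valued integrals,
\[
\int_G f(g)\,(uv)(\,\cdot\,g)\,dg=\int_G (uv)(g)\,f^g\,dg,
\]
since the two sides agree at each point. Applying $\varphi$, we obtain
\[
\int_G f(g)R(g\diamond w)\,dg=\int_G w(g,g^{-1})\,\varphi(f^g)\,dg.
\]
Both sides are bounded and linear in $w$, so this holds for all
$w\in\A(G\times G)$. If $w\in\I(\adiag)$, the right side is zero for every
$f$. The continuous function $g\mapsto R(g\diamond w)$ is then identically
zero, and in particular $R(w)=0$.

(iv) implies (v). By regularity, each $w\in\I^0(\adiag)$ equals $ww'$ for
some $w'\in\I(\adiag)$.

(v) implies (iii). Suppose $G_e$ is not abelian, and take $S$ from Lemma
\ref{lem:S}. If $w\in\I(\adiag)$, the differentiable function $\Phi_{|w|^2}$
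is non-negative and vanishes at $0$, so $S(|w|^2)=0$. The ideal $\I(\adiag)$
is closed under complex conjugation, so polarisation gives $S(ww')=0$ for all
$w,w'\in\I(\adiag)$. As $S$ is bounded and does not annihilate $\I(\adiag)$,
(v) fails.
\end{proof}

\section{Non-compact groups}\label{sec:noncompact}

Formula \eqref{eq:D} also gives the results on ideals in
\cite[Theorems 2.2 and 3.1]{fss}. Here we quote two further facts. If $K$ is
a closed subgroup of a locally compact group $G$, then restriction maps
$\A(G)$ contractively onto $\A(K)$ \cite{herz}. A weakly amenable commutative
Banach algebra has no non-zero bounded derivation into any symmetric Banach
bimodule \cite[Theorem 1.5]{badecd}.

\begin{corollary}
Let $G$ be a locally compact group with a non-abelian compact connected
subgroup $K$. Then no non-zero closed ideal of $\A(G)$ is weakly amenable.
\end{corollary}

\begin{proof}
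Suppose $\mathcal{I}$ is such an ideal. After translating it, we may assume
that it contains some $w$ with $w(e)\neq0$. Let $D$ be the derivation
\eqref{eq:D} on $\A(K)$. The derivation $v\mapsto D(v|_K)$ on $\A(G)$
vanishes on $\mathcal{I}$, hence at $w$ and at every $wv$. Therefore
$w|_K\cdot Du=0$ for all $u\in\A(K)$, and so $w|_K\,\partial u=0$ for every
trigonometric polynomial $u$ on $K$. But if $Z_\rho\neq0$ and
$u=\Tr(Z_\rho^*\rho(\cdot))$, then $\partial u(e)>0$, a contradiction.
\end{proof}

The arguments of Section \ref{ssec:comm} depend on finite-dimensional
representations, and they do not give the full non-compact theorems of
\cite{llss,losert}.

\end{document}
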